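# A short proof that 1-loop equals torsion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dunfield, Garoufalidis and Yoon showed that the two 1-loop polynomials of a layered triangulation of a fibered 3-manifold are its $\mathbb C^2$- and $\mathbb C^3$-torsion polynomials. We derive both equalities from one determinant identity, which compares the chain complex of the manifold with a rank-one chain complex of its boundary. The proof uses neither character varieties nor the layering, and it establishes their conjecture for every ideal triangulation.

## 1. Introduction

The degrees of torsion polynomials give lower bounds for the Thurston norm, and for hyperbolic knots the bound from the holonomy representation is conjectured to be sharp [DFJ]. This is one reason to look for formulas that read these polynomials directly off an ideal triangulation.

Let $M$ be a compact, connected, orientable 3-manifold whose boundary is a nonempty union of tori. Put $\pi=\pi_1(M)$ and fix $\alpha\in H^1(M,\mathbb Z)$. For $\rho\colon\pi\to\mathrm{SL}_2(\mathbb C)$, the $\mathbb C^n$-torsion polynomial $\tau_{n,\rho}(t)$ is the Reidemeister torsion of $M$ twisted by $t^\alpha\otimes\mathrm{Sym}^{n-1}\rho$. It is defined up to a factor $\pm t^k$, and $\doteq$ denotes equality up to such a factor.

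The candidate formulas grew out of the 1-loop invariant of Dimofte and Garoufalidis [DG]. A Ptolemy assignment $c$ on an ideal triangulation of $M$ determines a representation $\rho_c$ and two *1-loop polynomials*. One of them, $\delta_{3,c}(t)$, is a twisted Jacobian of the Ptolemy equations [GY1, Yo]. The other, $\delta_{2,c}(t)$, is a twisted determinant of the face equations [GY2]. Dunfield, Garoufalidis and Yoon conjectured that $\delta_{n,c}\doteq\tau_{n,\rho_c}$ whenever $\rho_c$ is irreducible [DGY, Conjecture 1.1], and proved the following case.

**Theorem 1.1** ([DGY, Theorem 1.2]). *Let $M$ fiber over the circle, let $\alpha$ be the class of the fibration, and let $\mathcal T$ be an associated layered triangulation. If $c$ is a Ptolemy assignment on $\mathcal T$ and $\rho_c$ is irreducible, then $\delta_{n,c}(t)\doteq\tau_{n,\rho_c}(t)$ for $n=2,3$.*

We give a shorter proof, which yields a stronger statement.

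**Theorem 1.2.** *Let $\mathcal T$ be any ideal triangulation of $M$, and suppose that $\alpha$ is nonzero on every boundary torus. Then every Ptolemy assignment $c$ on $\mathcal T$, with or without a boundary obstruction class, satisfies*
$$\delta_{n,c}(t)\doteq\tau_{n,\rho_c}(t)\qquad\text{for } n=2,3.$$

Two remarks relate this to [DGY].

1. A fibration of $M$ restricts to a fibration of each boundary torus, so its class is nonzero there. Hence Theorem 1.2 contains Theorem 1.1, and the irreducibility assumption is unnecessary.

2. For irreducible $\rho_c$ the condition on $\alpha$ can be removed, which gives the whole conjecture. This is done in Section 4 and is not needed for Theorem 1.1.

### 1.1. The idea of the proof

A Ptolemy assignment places a vector $v_i\in\mathbb C^2$ at each ideal vertex of the universal cover. The powers $v_i^{n-1}$ span a rank-one local system on $\partial M$, whose torsion is trivial because $\partial M$ consists of tori. Its chain complex maps to that of $M$. On each simplex this map is the matrix with columns $v_i^{n-1}$, so its maximal minors are monomials in the Ptolemy coordinates. Cancelling these minors leaves the face equations when $n=2$, and the linearized Ptolemy equations when $n=3$. The cancelled minors supply the normalizing factors of $\delta_{n,c}$.

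### 1.2. Earlier work

The proof in [DGY] extends Yoon's treatment of once-punctured torus bundles [Yo]. It shows that the representation of the fiber is irreducible, identifies twisted cohomology groups with tangent spaces of two character varieties, compares these with Ptolemy coordinates, accounts for the permutation of the punctures, and then eliminates variables flip by flip. None of these steps occurs below. Beyond the definitions, the proof of Theorem 1.2 uses only linear algebra and the invariance of torsion under subdivision and collapse.

The closest work to ours is that of Ming and Wu [MW], who prove the conjecture of [DG] on the numerical adjoint torsion. An earlier cohomological approach to that conjecture is due to Siejakowski [Si]. Ming and Wu evaluate infinitesimal Möbius transformations at ideal vertices, obtain a chain map to a rank-one complex on $\partial M$, and reduce its mapping cone to the linearized gluing equations. For $n=3$, our map $\phi$ is a $t$-twisted transpose of their evaluation map, so this way of comparing $M$ with its boundary should be credited to them. We apply it to the polynomials and extend it to $n=2$. We also need no shapes, flattenings or homology bases, and the short Lemma 3.2 replaces the analysis of the mapping cone.

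## 2. Preliminaries

This section fixes the definitions, which are those of [DGY, §2]. Boundary obstruction classes are postponed to Section 2.4.

### 2.1. Ptolemy and face equations

Let $\mathcal T$ have $N$ tetrahedra, hence $2N$ faces and $N$ edges. Label the vertices of each tetrahedron $\Delta$ by $0,1,2,3$, and let $f_k$ be the face opposite $k$. A *Ptolemy assignment* gives each oriented edge $[i,j]$ a number $c_{ij}=-c_{ji}\in\mathbb C^*$ so that
$$P_\Delta=c_{01}c_{23}-c_{02}c_{13}+c_{03}c_{12}\tag{1}$$
vanishes for every $\Delta$. For a function $\theta$ on unoriented faces, write $\theta_k=\theta(f_k)$. The *face equations* of $\Delta$ are the linear forms
$$\begin{aligned}
E_0&=c_{23}\theta_1-c_{13}\theta_2+c_{12}\theta_3, &\qquad E_1&=c_{23}\theta_0-c_{03}\theta_2+c_{02}\theta_3,\\
E_2&=c_{13}\theta_0-c_{03}\theta_1+c_{01}\theta_3, & E_3&=c_{12}\theta_0-c_{02}\theta_1+c_{01}\theta_2.
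\end{aligned}\tag{2}$$

### 2.2. Representations

Truncating the tetrahedra decomposes $M$ into cells, with long edges along the edges of $\mathcal T$ and short edges in $\partial M$. The representation $\rho=\rho_c$ is the holonomy of an $\mathrm{SL}_2(\mathbb C)$-cocycle [GTZ] whose value on the long edge from $i$ to $j$ is
$$\begin{pmatrix}0&-c_{ij}^{-1}\\ c_{ij}&0\end{pmatrix},$$
and whose values on short edges are unipotent and upper triangular.

Let $\widetilde{\mathcal T}$ be the lifted triangulation of the universal cover $\widetilde M$. Its ideal vertices are the components of $\partial\widetilde M$. On $\widetilde M$ the cocycle is a coboundary. That is, there are matrices $g_p$, indexed by the vertices of the truncation, such that the edge from $p$ to $p'$ carries $g_p^{-1}g_{p'}$ and $g_{\gamma p}=\rho(\gamma)g_p$. The first column of $g_p$ is constant along short edges, so it defines a vector $v_i\in\mathbb C^2$ for each ideal vertex $i$. These vectors satisfy
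$$c_{ij}=\det(v_i,v_j),\qquad \rho(\gamma)v_i=v_{\gamma i}.\tag{3}$$
In particular, the vertices of any simplex of $\widetilde{\mathcal T}$ are distinct. Whenever we name simplices by their vertices, we are working inside one tetrahedron.

### 2.3. Polynomials

Put $\mathbb F=\mathbb C(t)$, and choose one oriented lift to $\widetilde{\mathcal T}$ of each edge, face and tetrahedron of $\mathcal T$. Let $U$ be the space of $\mathbb F$-valued functions $u$ on oriented edges of $\widetilde{\mathcal T}$, and $\Theta$ the space of $\mathbb F$-valued functions $\theta$ on unoriented faces, subject to $u_{ji}=-u_{ij}$ and
$$u(\gamma e)=t^{\alpha(\gamma)}u(e),\qquad \theta(\gamma f)=t^{\alpha(\gamma)}\theta(f).\tag{4}$$
The values on the chosen lifts identify $U$ with $\mathbb F^N$ and $\Theta$ with $\mathbb F^{2N}$. Write $\partial_u$ for the derivative at $c$ in the direction $u$.

Define $J\colon U\to\mathbb F^N$ by $Ju=(\partial_uP_\Delta)_\Delta$, where $\Delta$ runs over the chosen lifts. Pick an edge $e_\Delta$ of each $\Delta$, and let $F\colon\Theta\to\mathbb F^{2N}$ record, for each $\Delta$, the two forms $E_k$ with $k\notin e_\Delta$. The 1-loop polynomials are
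$$\delta_{3,c}(t)=\frac{\det J}{\prod_e c(e)},\qquad 
\delta_{2,c}(t)=\frac{\det F}{\prod_e c(e)\,\prod_\Delta c(e_\Delta)},\tag{5}$$
with products over the edges and tetrahedra of $\mathcal T$. In [DGY, §2.3] the relations (4) appear as additional rows of the matrices. Eliminating those rows gives (5) up to $\pm t^k$.

Next we recall torsion; see [Tu] and [DFJ, §2]. Let $C=(C^1\xrightarrow{d}C^2\xrightarrow{d}C^3)$ be a complex of based $\mathbb F$-vector spaces with Euler characteristic zero. If $h\colon Y\to C^2$ is any map from a based space such that $dh$ is invertible, then
$$\tau(C)=\pm\frac{\det\big((d,h)\colon C^1\oplus Y\to C^2\big)}{\det(dh)}.\tag{6}$$
If there is no such $h$, we set $\tau(C)=0$. Thus $\tau(C)\ne0$ exactly when $C$ is acyclic.

The twisted torsion of a 2-complex is obtained by applying (6) to its twisted cellular chains $C_2\to C_1\to C_0$. For the coefficients used here it is well defined up to $\doteq$. It is invariant under subdivision and collapse, so $\tau_{n,\rho}(t)$ may be computed on any spine of $M$.

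### 2.4. Boundary obstruction classes

A boundary obstruction class is represented by a $\{\pm1\}$-cocycle $\sigma$ on the short edges. We check that it can be absorbed into the signs of the variables. A reader interested only in $\sigma=1$ may skip this subsection and put $\epsilon=1$ in what follows.

Let $\sigma^i_{jk}$ be the sign of the short edge near $i$ that joins $[i,j]$ to $[i,k]$. The equations of [DGY, §2.4] are
$$\begin{aligned}
P_\Delta&=c_{01}c_{23}-\sigma^0_{12}\sigma^1_{03}\sigma^2_{03}\sigma^3_{12}\,c_{02}c_{13}+\sigma^0_{13}\sigma^1_{02}\sigma^2_{13}\sigma^3_{02}\,c_{03}c_{12},\\
E_0&=\sigma^1_{03}\sigma^2_{03}\,c_{23}\theta_1-c_{13}\theta_2+\sigma^0_{23}\sigma^1_{23}\,c_{12}\theta_3,\\
E_1&=\sigma^1_{03}\sigma^2_{03}\,c_{23}\theta_0-\sigma^2_{01}\sigma^3_{01}\,c_{03}\theta_2+c_{02}\theta_3,\\
E_2&=c_{13}\theta_0-\sigma^2_{01}\sigma^3_{01}\,c_{03}\theta_1+\sigma^0_{12}\sigma^3_{12}\,c_{01}\theta_3,\\
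E_3&=\sigma^0_{23}\sigma^1_{23}\,c_{12}\theta_0-c_{02}\theta_1+\sigma^0_{12}\sigma^3_{12}\,c_{01}\theta_2.
\end{aligned}\tag{7}$$
Now $\theta$ depends on a side of a face, which we record as a cyclic order $(i,j,k)$ of its vertices. Reversing the order multiplies $\theta$ by $\sigma^i_{jk}\sigma^j_{ik}\sigma^k_{ij}$, and in (7) each face has its increasing order. In the cocycle defining $\rho$, a short edge now carries an upper triangular matrix with both diagonal entries $\sigma^i_{jk}$ [Yo, §3.1].

The first column of $g_p$ is therefore constant up to sign on each component $i$ of $\partial\widetilde M$. Choose $v_i$ to be one of its values, and write $\eta_{ij}v_i$ for its value at the end $i$ of the long edge $[i,j]$. Then $\sigma^i_{jk}=\eta_{ij}\eta_{ik}$. Set
$$c'_{ij}=\eta_{ij}\eta_{ji}\,c_{ij},\qquad u'_{ij}=\eta_{ij}\eta_{ji}\,u_{ij},\qquad \theta'(f)=\eta_{ji}\eta_{kj}\eta_{ik}\,\theta(i,j,k).$$
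The last expression does not depend on the cyclic order. Comparing terms shows that (1) and (2), in the primed variables, are the five lines of (7) multiplied respectively by
$$\eta_{01}\eta_{10}\eta_{23}\eta_{32},\quad \eta_{03}\eta_{10}\eta_{13},\quad \eta_{10}\eta_{20}\eta_{21},\quad \eta_{21}\eta_{31}\eta_{32},\quad \eta_{02}\eta_{03}\eta_{32}.$$
So the substitution changes the numbers $c(e)$, and the rows and columns of $J$ and $F$, only by signs.

We drop the primes and use (1), (2) and (5) as they stand. The only trace of $\sigma$ is that (3) becomes
$$c_{ij}=\det(v_i,v_j),\qquad \rho(\gamma)v_i=\epsilon(\gamma,i)\,v_{\gamma i}\quad\text{with }\epsilon(\gamma,i)=\pm1.\tag{8}$$
Since $\gamma$ multiplies $\eta_{ij}$ by $\epsilon(\gamma,i)$, the relations (4) become
$$u(\gamma e)=t^{\alpha(\gamma)}u(e)\prod_{i\in e}\epsilon(\gamma,i),\qquad \theta(\gamma f)=t^{\alpha(\gamma)}\theta(f)\prod_{i\in f}\epsilon(\gamma,i).\tag{9}$$

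## 3. Comparing the manifold with its boundary

Fix $n\in\{2,3\}$ and put $m=n-1$. We first express $\tau_{n,\rho}$ as a single determinant, and then evaluate that determinant for each $n$.

### 3.1. Torsion polynomials

Let $W=\mathrm{Sym}^m(\mathbb F^2)$, on which $\gamma\in\pi$ acts by $t^{\alpha(\gamma)}\mathrm{Sym}^m\rho(\gamma)$. If $x,y$ is the standard basis of $\mathbb F^2$, we give $W$ the basis $x,y$ for $m=1$ and the basis $x^2,2xy,y^2$ for $m=2$. Let $L$ be the $\mathbb F$-vector space with one basis element $\langle i\rangle$ for each ideal vertex of $\widetilde{\mathcal T}$, and with the action
$$\gamma\langle i\rangle=\epsilon(\gamma,i)^m\,t^{\alpha(\gamma)}\langle\gamma i\rangle.$$
By (8), the linear map
$$\phi\colon L\to W,\qquad \langle i\rangle\mapsto v_i^m$$
is equivariant.

For $q=1,2,3$, define two spaces of alternating, $\pi$-equivariant cochains on the $q$-simplices of $\widetilde{\mathcal T}$:

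- $A^q$ consists of all such cochains with values in $W$.
- $B^q$ consists of those with values in $L$ whose value on each simplex $s$ lies in the span of the $\langle i\rangle$ with $i\in s$.

The simplicial coboundary $d$ makes $A$ and $B$ into complexes, and $\phi$ induces a chain map $\phi\colon B\to A$. Evaluation on the chosen lifts gives bases. In these bases $\phi$ is block diagonal, and the block of a simplex $s$ has columns $v_i^m$, $i\in s$.

For a boundary torus $T$ lying under the ideal vertex $i$, the group $\pi_1(T)$ acts on $\langle i\rangle$ by the character $\chi_T(\gamma)=\epsilon(\gamma,i)^mt^{\alpha(\gamma)}$.

**Lemma 3.1.** (a) *$A$ is the chain complex of a spine of $M$ with coefficients in $W$. Hence $\tau(A)\doteq\tau_{n,\rho}(t)$.*

(b) *$B$ is the direct sum of the chain complexes of the boundary tori $T$, twisted by the characters $\chi_T$. If every $\chi_T$ is nontrivial, then $\tau(B)\doteq1$.*

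*Proof.* (a) The manifold $M$ collapses onto the spine $X$ dual to $\mathcal T$, which has a $(3-q)$-cell $s^*$ for each $q$-simplex $s$. Under this duality $d$ is the cellular boundary. The map $a\mapsto\sum_s s^*\otimes a(s)$, summed over the chosen lifts, identifies $A$ with $C_*(\widetilde X)\otimes_\pi W$ as a based complex.

(b) The $q$-simplices containing $i$ correspond to the $(q-1)$-simplices of the component $i$ of $\partial\widetilde M$. The coefficient of $\langle i\rangle$ in an element of $B^q$ is thus a $(q-1)$-cochain on that component, and $d$ acts on it as the coboundary, up to sign. By equivariance it suffices to keep one $i$ above each torus $T$, and the cochain kept is an arbitrary $\chi_T$-equivariant one. Passing to dual cells as in (a) gives the first assertion. Our basis is a cellular basis up to factors $\pm t^k$.

To compute the torsion of $T$, use the decomposition with one vertex, two edges and one 2-cell. Its twisted chain complex is
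$$\mathbb F\xrightarrow{\ (1-z_2,\ z_1-1)^{\mathsf T}\ }\mathbb F^2\xrightarrow{\ (z_1-1,\ z_2-1)\ }\mathbb F,$$
where $z_1,z_2$ are the values of $\chi_T$ on a basis of $\pi_1(T)$. We may assume $z_2\neq1$, and then (6) gives $\pm(1-z_2)/(z_2-1)=\pm1$. ∎

We now cancel $B^1$ against part of $A^1$, and part of $B^3$ against $A^3$. Choose a map $\iota\colon Q\to A^1$ from a based space $Q$, and a splitting $B^3=S\oplus R$ given by a partition of the basis, such that
$$\lambda=\det\big((\iota,\phi)\colon Q\oplus B^1\to A^1\big)\qquad\text{and}\qquad \mu=\det\big(\phi\colon S\to A^3\big)$$
are defined and nonzero. Let $\mathrm{pr}\colon B^3\to R$ be the projection, and put
$$D\colon Q\oplus B^2\to A^2\oplus R,\qquad D(w,b)=\big(d\iota w+\phi b,\ \mathrm{pr}\,db\big).$$
Since $A$ and $B$ have Euler characteristic zero, $D$ is a square matrix.

**Lemma 3.2.** *If $B$ is acyclic, then $\tau(B)\det D=\pm\lambda\mu\,\tau(A)$.*

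*Proof.* Choose $h\colon B^3\to B^2$ with $dh=\mathrm{id}$. By (6), the map $(d,h)\colon B^1\oplus B^3\to B^2$ has determinant $\pm\tau(B)$. Composing $D$ with $\mathrm{id}_Q\oplus(d,h)$ gives the map
$$(w,b,z,z')\longmapsto\big(d(\iota w+\phi b)+\phi hz+\phi hz',\ z'\big)$$
on $Q\oplus B^1\oplus S\oplus R$. It is block triangular, with determinant $\pm\lambda\det(d,\phi h|_S)$. Finally $d\phi h|_S=\phi|_S$, so (6) gives $\det(d,\phi h|_S)=\pm\mu\,\tau(A)$. ∎

### 3.2. Proof of Theorem 1.2

The hypothesis on $\alpha$ makes every $\chi_T$ nontrivial. Lemmas 3.1 and 3.2 therefore give
$$\tau_{n,\rho}(t)\doteq\frac{\det D}{\lambda\mu}.$$
It remains to identify the right side with $\delta_{n,c}(t)$. In both cases we use the linear relation among three vectors in a plane:
$$c_{jk}v_i+c_{ki}v_j+c_{ij}v_k=0.\tag{10}$$

**Claim 1.** *For $n=2$, one can choose $\iota$ and $S$ so that $\det D=\pm\lambda\mu\,\delta_{2,c}(t)$.*

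*Proof.* Take $Q=0$, and let $S$ be spanned by the two endpoints of $e_\Delta$ in each $\Delta$. By (8),
$$\lambda=\pm\prod_e c(e),\qquad \mu=\pm\prod_\Delta c(e_\Delta).$$
So we must show that $\det D=\pm\det F$.

For a face $f=[i,j,k]$ put $\kappa_f=c_{jk}\langle i\rangle+c_{ki}\langle j\rangle+c_{ij}\langle k\rangle$. This is alternating in $i,j,k$, and $\phi\kappa_f=0$ by (10). For $\theta\in\Theta$, the formula $b_\theta(f)=\theta(f)\kappa_f$ defines an element of $B^2$, equivariance being given by (8) and (9).

On each face, replace the basis vector $\langle k\rangle$ by $\kappa_f$. This multiplies $\det D$ by one factor $c_{ij}$ per face, and it makes $D$ block triangular. The diagonal blocks are the map $\theta\mapsto\mathrm{pr}\,db_\theta$ and one matrix $(v_i,v_j)$ per face, of determinant $c_{ij}$. The factors $c_{ij}$ cancel, so $\det D=\pm\det(\theta\mapsto\mathrm{pr}\,db_\theta)$. On a tetrahedron,
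$$\begin{aligned}
db_\theta[0,1,2,3]&=\theta_0\kappa_{[1,2,3]}-\theta_1\kappa_{[0,2,3]}+\theta_2\kappa_{[0,1,3]}-\theta_3\kappa_{[0,1,2]}\\
&=-E_0\langle0\rangle+E_1\langle1\rangle-E_2\langle2\rangle+E_3\langle3\rangle.
\end{aligned}$$
The projection keeps the two terms with $k\notin e_\Delta$. Up to sign, these are the rows of $F$. ∎

**Claim 2.** *For $n=3$, one can choose $\iota$ and $S$ so that $\det D=\pm\lambda\mu\,\delta_{3,c}(t)$.*

*Proof.* In our basis of $W$ we have
$$\det(v_i^2,\,2v_iv_j,\,v_j^2)=c_{ij}^3,\qquad \det(v_i^2,\,v_j^2,\,v_k^2)=c_{ij}c_{ik}c_{jk}.$$
The first is the determinant of a symmetric square, and the second is Vandermonde's. Take $Q=U$ and
$$(\iota u)[i,j]=u_{ij}\,\frac{2v_iv_j}{c_{ij}^2},$$
which is alternating, and is equivariant by (8) and (9). Let $S$ be spanned by $\langle1\rangle,\langle2\rangle,\langle3\rangle$ in each $\Delta$. Then
$$\lambda=\pm\prod_e c(e),\qquad \mu=\pm\prod_\Delta c_{12}c_{13}c_{23}.$$
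Moreover $\phi\colon B^2\to A^2$ is invertible, with determinant $\nu=\pm\prod_f c_{ij}c_{ik}c_{jk}$, the product being over the faces $f=[i,j,k]$ of $\mathcal T$. Put $b_u=\phi^{-1}d\iota u$. Since $D(u,b-b_u)=(\phi b,\ \mathrm{pr}\,db-\mathrm{pr}\,db_u)$, we get
$$\det D=\pm\nu\,\det(u\mapsto\mathrm{pr}\,db_u).$$

To compute $b_u$ on a face $[i,j,k]$, put $\ell_i=c_{jk}/(c_{ki}c_{ij})$ and define $\ell_j,\ell_k$ by cyclic permutation. Squaring (10) in the form $c_{ij}v_k=-c_{jk}v_i-c_{ki}v_j$ gives
$$\frac{2v_iv_j}{c_{ij}^2}
=-\frac{c_{jk}}{c_{ki}c_{ij}^2}\,v_i^2-\frac{c_{ki}}{c_{ij}^2c_{jk}}\,v_j^2+\frac{1}{c_{jk}c_{ki}}\,v_k^2
=\frac{\partial\ell_i}{\partial c_{ij}}\,v_i^2+\frac{\partial\ell_j}{\partial c_{ij}}\,v_j^2+\frac{\partial\ell_k}{\partial c_{ij}}\,v_k^2.$$
Multiplying by $u_{ij}$ and summing cyclically yields
$$b_u[i,j,k]=(\partial_u\ell_i)\langle i\rangle+(\partial_u\ell_j)\langle j\rangle+(\partial_u\ell_k)\langle k\rangle.$$
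Hence the coefficient of $\langle0\rangle$ in $db_u[0,1,2,3]$ is
$$\partial_u\Big(\frac{c_{23}}{c_{02}c_{03}}-\frac{c_{13}}{c_{01}c_{03}}+\frac{c_{12}}{c_{01}c_{02}}\Big)
=\partial_u\Big(\frac{P_\Delta}{c_{01}c_{02}c_{03}}\Big)=\frac{\partial_uP_\Delta}{c_{01}c_{02}c_{03}},$$
where the last step uses $P_\Delta(c)=0$. Therefore
$$\frac{\det D}{\lambda\mu}=\pm\frac{\det J}{\prod_e c(e)}\cdot\frac{\prod_f c_{ij}c_{ik}c_{jk}}{\prod_\Delta c_{01}c_{02}c_{03}c_{12}c_{13}c_{23}}.$$
Faces and tetrahedra alternate around an edge, so each $c(e)$ occurs equally often in the numerator and the denominator of the last fraction. That fraction is thus $\pm1$. ∎

This proves Theorem 1.2, and with it Theorem 1.1. ∎

## 4. Arbitrary cohomology classes

The remaining cases of the conjecture are those where $\alpha$ vanishes on some boundary torus.

**Theorem 4.1.** *Let $\mathcal T$ be any ideal triangulation of $M$ and let $\alpha\in H^1(M,\mathbb Z)$ be arbitrary. If $c$ is a Ptolemy assignment on $\mathcal T$ and $\rho_c$ is irreducible, then $\delta_{n,c}(t)\doteq\tau_{n,\rho_c}(t)$ for $n=2,3$.*

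*Proof.* If every $\chi_T$ is nontrivial, the proof in Section 3 applies unchanged. Suppose that some $\chi_T$ is trivial. We show that both polynomials vanish.

The vector $v_i^m$ is then fixed by $\pi_1(T)$, so $H^0(\partial M;W)\neq0$. Suppose that $H_*(M;W)=0$. Poincaré–Lefschetz duality gives $H^*(M,\partial M;W)=0$. We also have $H^*(M;W)=0$, because this is dual to $H_*(M;W^*)$ and $W^*$ is obtained from $W$ by the field automorphism $t\mapsto t^{-1}$. The exact sequence of the pair now gives a contradiction. Hence $\tau_{n,\rho}=0$.

Claims 1 and 2 hold for every $\alpha$, so it remains to show that $D$ is singular. First, $W^*$ has no nonzero invariant vector. Indeed, such a vector would force $\alpha=0$, since the eigenvalues of $\mathrm{Sym}^m\rho(\gamma)$ lie in $\mathbb C$. It would then give a fixed vector of $\rho$ or a nonscalar matrix commuting with $\rho$, contrary to irreducibility. Thus $H_0(M;W)=0$, which means that $d\colon A^2\to A^3$ is onto.

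Suppose that $D$ is invertible. Given $z\in B^3$, choose $a\in A^2$ with $da=\phi z$, and then $(w,b)$ with $D(w,b)=(a,\mathrm{pr}\,z)$. The element $db-z$ lies in $S$ and is killed by $\phi$, so it is zero. Thus $d\colon B^2\to B^3$ is onto. But by Lemma 3.1(b) its cokernel contains $H_0(T;\mathbb F)\neq0$. This contradiction shows that $\delta_{n,c}=0$. ∎
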